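\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mfc}{\mathfrak{c}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Resolving the parking function and toppling ideals]{An Elementary Proof
of the Minimal Free Resolutions of the $G$-parking Function Ideal and the
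Toppling Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected multigraph $G$ determines a monomial ideal $M_G$, the $G$-parking
function ideal, and a lattice ideal $I_G$, the toppling ideal. Their minimal
free resolutions were found by Manjunath, Schreyer, and Wilmes, and
independently by Mohammadi and Shokrieh. We give a short, self-contained proof
for both ideals, including the explicit differentials. We realize the two
resolutions as subcomplexes of a single complex spanned by all acyclic
partitions of $G$. Exactness for $M_G$ comes from dividing the basis of each
graded piece into Boolean lattices, and exactness for $I_G$ follows by taking
leading terms in the common complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected undirected multigraph on $[n]$, in which vertices $i$ and
$j$ are joined with weight $a_{ij}=a_{ji}\in\bbN$. They are adjacent if
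$a_{ij}>0$. Loops play no role, so we take $a_{ii}=0$. The Laplacian $\Lambda$
acts on $f\in\bbZ^n$ by $(\Lambda f)_i=\sum_j a_{ij}(f_i-f_j)$. Fix a field
$\bbK$, put $R=\bbK[x_1,\ldots,x_n]$, and for disjoint $A,B\subseteq[n]$ write
\[
\bfx^{A\to B}=\prod_{i\in A}x_i^{\sum_{j\in B}a_{ij}}.
\]
With $\overline S=[n]\setminus S$, the \textbf{$G$-parking function ideal} and
the \textbf{toppling ideal} are
\begin{align*}
M_G&=\langle \bfx^{S\to\overline S}:\emptyset\ne S\subseteq[n-1]\rangle,\\
I_G&=\langle \bfx^u-\bfx^v: u,v\in\bbN^n,\ u-v\in\Lambda\bbZ^n\rangle.
\end{align*}

These ideals go back to the work of Cori, Rossin, and Salvy \cite{CRS} on Dhar's
sandpile model \cite{Dhar}. When all pairs of vertices are adjacent, $M_G$ was
minimally resolved by Postnikov and Shapiro \cite{PS}, and $I_G$ by Manjunath and
Sturmfels \cite{ManStu}. For general $G$, a formula for the Betti numbers was
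conjectured by Wilmes (see \cite[Conjecture 7.9]{PPW}). It was proved by
Manjunath, Schreyer, and Wilmes \cite{MSW} and by Mohammadi and Shokrieh
\cite{MS1}.

To state it, call a set of vertices connected if it induces a connected
subgraph. Let $\mcP_k$ be the set of partitions of $[n]$ into $k$ connected
blocks. For such a partition $\Pi$, the graph $G_\Pi$ has the blocks as vertices,
and joins $A$ to $B$ by one edge of weight $\sum_{i\in A,j\in B}a_{ij}$ when this
number is positive. Let $\alpha(\Pi)$ count the acyclic orientations of $G_\Pi$
whose only sink is the block containing $n$.

\begin{theorem}[Betti Numbers \cite{MSW,MS1}]\label{thm:betti}
For every connected undirected multigraph $G$, every field $\bbK$, and every
$k\ge0$,
\[
\beta_k(R/M_G)=\beta_k(R/I_G)=\sum_{\Pi\in\mcP_{k+1}}\alpha(\Pi).
\]
\end{theorem}

We prove this in the stronger form given in \cite{MSW}: the explicit complexes
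$\mcF_1(G)$ and $\mcF_0(G)$ defined there minimally resolve $R/I_G$ and $R/M_G$
(Theorems~\ref{thm:I} and~\ref{thm:M}). The proof works directly from the
definitions. It uses no topology, no exactness criterion, and no earlier theorem
on chip firing.

\subsubsection*{Overview of proof of Theorem \ref{thm:betti}.}
Edge contraction makes the acyclic orientations of all the graphs $G_\Pi$ into
the basis of one $\bbN^n$-graded complex $\mcE(G)$ (Section~\ref{sec:prelim}).
Sums over chip firing classes span the subcomplex $\mcF_1(G)$
(Section~\ref{sec:I}), and orientations with unique sink at $n$ span the
subcomplex $\mcF_0(G)$ (Section~\ref{sec:M}). In a fixed degree of $\mcF_0(G)$,
all sink blocks contain a certain connected set $T$. We group basis elements that
become equal when the sink block is cut down to $T$. Each group is a Boolean
lattice, and exactness follows (Section~\ref{sec:F0}). Finally, the leading term
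in $\mcE(G)$ of a cycle of $\mcF_1(G)$ is a cycle of $\mcF_0(G)$, so it can be
cancelled by a boundary (Section~\ref{sec:F1}).

\subsubsection*{Related results.}
The proof in \cite{MSW} treats $M_G$ by localization, a torus action, the
acyclicity lemma of Peskine and Szpiro, and a decomposition into Koszul complexes
of stars. It reaches $I_G$ through a flat family and the Gr\"obner basis of
\cite{CRS}. The proof in \cite{MS1} runs Schreyer's algorithm on flags of
connected sets. Dochtermann and Sanyal \cite{DS} resolve $M_G$ on the bounded
complex of a section of the graphic arrangement, by showing that certain
subcomplexes are star-convex; Karki \cite{Karki} has recently extended their
method. Hopkins \cite{Hop} finds the Betti numbers of $M_G$ from an lcm-lattice
and two regular sequences. Mohammadi and Shokrieh \cite{MS2} give cellular
resolutions of both ideals, using Delaunay decompositions and potential theory.

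We borrow from several of these works. The two resolutions, their signs, the idea
of looking for Koszul-like summands, and the plan of deducing $I_G$ from $M_G$
come from \cite{MSW}. The set $T$ is the burnt set of Dhar's algorithm
\cite{Dhar}. Its complement is the support of the star point in \cite{DS}, and
Section~\ref{sec:F0} can be read as a combinatorial counterpart of that argument.
Lemmas~\ref{lem:rep} and~\ref{lem:initial} are known facts, which we reprove.
What we add is the Boolean decomposition of each graded piece
(Lemma~\ref{lem:boolean}), which replaces the localization or the polyhedral
geometry, and the embedding by class sums (Lemma~\ref{lem:sums}), which replaces
the flat family or the Delaunay decomposition.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[\textbf{Acyclic Partition}]
An \textbf{acyclic $k$-partition} $\mcC$ consists of a partition
$\Pi(\mcC)\in\mcP_k$ and an acyclic orientation of $G_{\Pi(\mcC)}$. Its
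\textbf{root block} is the block containing $n$. We call $\mcC$
\textbf{$n$-acyclic} if the root block is the only sink, or equivalently, if
every block has a directed path to the root block.
\end{definition}

Edges of $\mcC$ join blocks. An \emph{arc} of $\mcC$ is an ordered pair $(i,j)$
of adjacent vertices of $G$ such that $\mcC$ has an edge from the block of $i$ to
the block of $j$. Put $\mcC_{ij}=1$ if $(i,j)$ is an arc and $\mcC_{ij}=0$
otherwise. These numbers determine $\mcC$, because its blocks are the components
of the spanning subgraph of $G$ whose edges satisfy $\mcC_{ij}+\mcC_{ji}=0$. The
\emph{divisor} $D(\mcC)\in\bbN^n$ is given by
\[
D(\mcC)_i=\sum_j a_{ij}\,\mcC_{ij}.
\]

\subsection{Edge Contraction}

An edge $e=(A,B)$ of $\mcC$ is \emph{contractible} if merging $A$ and $B$ creates
no directed cycle. The resulting acyclic partition $\mcC/e$ has the arcs of
$\mcC$ other than those from $A$ to $B$. Thus
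\[
m(e):=\bfx^{A\to B}=\bfx^{D(\mcC)-D(\mcC/e)},
\]
and this monomial is not $1$. In the other direction, we may \emph{split} a block
$U$ of $\mcC$: we keep all arcs of $\mcC$ and replace $U$ by an acyclic partition
of the subgraph induced on $U$. The result is always acyclic, since a directed
cycle could not stay inside $U$ and so would give a closed directed walk in
$\mcC$.

To define signs, identify each block with its indicator vector in $\bbZ^n$. For
each partition $\Pi$, let $\omega_\Pi$ be the exterior product of its blocks in
some fixed order. Let $\iota_{ij}$ be the interior product with the linear form
$p\mapsto p_i-p_j$. If $i\in A$, $j\in B$, and $\eta$ is the product of the other
blocks, then $\iota_{ij}(A\wedge B\wedge\eta)=(A+B)\wedge\eta$. Hence for a
contractible edge $e=(A,B)$ the equation
\[
\iota_{ij}\,\omega_{\Pi(\mcC)}=\sign_\mcC(e)\,\omega_{\Pi(\mcC/e)}
\]
defines a sign that depends only on $\Pi(\mcC)$ and $e$. Reversing $e$ reverses
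its sign. Since interior products anticommute,
\begin{equation}\label{eq:sign}
\sign_\mcC(e)\sign_{\mcC/e}(e')=-\sign_\mcC(e')\sign_{\mcC/e'}(e)
\end{equation}
whenever two edges $e,e'$ can be contracted successively in either order.

Let $E_k$ be the free $R$-module on all acyclic $(k+1)$-partitions, graded by
$\bbN^n$ with $\mcC$ in degree $D(\mcC)$. In particular $E_0=R$. Define the
degree-preserving map $\delta:E_k\to E_{k-1}$ by
\begin{equation}\label{eq:delta}
\delta(\mcC)=\sum_{e\text{ contractible}}\sign_\mcC(e)\,m(e)\cdot(\mcC/e).
\end{equation}

\begin{lemma}\label{lem:complex}
We have $\delta^2=0$, so the modules $E_k$ form a complex $\mcE(G)$.
\end{lemma}
\begin{proof}
Let $\mcC''$ arise from $\mcC$ by two contractions. The edges of $\mcC$ lying
inside blocks of $\mcC''$ form two disjoint edges, a path on three blocks (with
any orientation), or a triangle $(A,B),(B,U),(A,U)$. In the last case $(A,U)$ is
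not contractible, and we discard it. In each case two edges $e,e'$ remain.
Merging the ends of either one gives a splitting of $\mcC''$, so both are
contractible. Therefore $\mcC''$ occurs exactly twice in the expansion of
$\delta^2(\mcC)$, as $(\mcC/e)/e'$ and as $(\mcC/e')/e$. Both terms carry the
monomial $\bfx^{D(\mcC)-D(\mcC'')}$, and they cancel by \eqref{eq:sign}.
\end{proof}

\subsection{Chip Firing Equivalence}

We describe this relation by height functions, as in \cite{Propp}.

\begin{definition}[\textbf{Chip Firing Equivalence}]
Write $\mcC\sim\mcC'$ if some $f\in\bbZ^n$ satisfies
\begin{equation}\label{eq:equiv}
\mcC'_{ij}-\mcC_{ij}=f_i-f_j\qquad\text{for all adjacent }i,j.
\end{equation}
The equivalence class of $\mcC$ is denoted $[\mcC]$.
\end{definition}

Adding the equations for $(i,j)$ and $(j,i)$ shows that $\Pi(\mcC)=\Pi(\mcC')$,
and then $f$ is constant on blocks. Multiplying by $a_{ij}$ and summing over $j$
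gives
\begin{equation}\label{eq:div}
D(\mcC')=D(\mcC)+\Lambda f.
\end{equation}
For instance, reversing all edges at a sink $U$ of $\mcC$ gives an equivalent
acyclic partition, with $f$ the indicator vector of $U$.

\begin{remark}\label{rem:same}
In \cite{MSW}, two acyclic partitions with the same $\Pi$ are equivalent when
their divisors on $G_\Pi$ agree modulo the Laplacian of $G_\Pi$. This is the same
relation. To see it, pass to $G_\Pi$, so that all blocks are single vertices. One
implication is \eqref{eq:div}. For the other, assume \eqref{eq:div} and put
$g_{ij}=\mcC'_{ij}-\mcC_{ij}-f_i+f_j$ for adjacent $i,j$. Then $g_{ji}=-g_{ij}$
and $\sum_j a_{ij}g_{ij}=0$ for each $i$. If $g\neq0$, we can therefore follow
pairs with $g_{ij}\ge1$ until we find a cycle, say of length $\ell$. Summing
around it gives $\sum\mcC'_{ij}\ge\sum g_{ij}\ge\ell$, so it is a directed cycle
of $\mcC'$. This is impossible, and \eqref{eq:equiv} holds. \qed
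\end{remark}

Following \cite{CRS}, we relabel $1,\ldots,n-1$ in order of weakly decreasing
distance from $n$ and use the graded reverse lexicographic order on $\bbZ^n$. Thus
$u\prec v$ if $u-v$ has negative coordinate sum, or has sum zero and positive
last nonzero coordinate. This total order respects addition and well-orders
$\bbN^n$. Each $i<n$ has a neighbor $j>i$, so the $i$th column $\Lambda_i$ of
$\Lambda$ satisfies $\Lambda_i\succ0$. As
$\Lambda f=\sum_{i<n}(f_i-f_n)\Lambda_i$, we obtain
\begin{equation}\label{eq:order}
\Lambda f\prec0\quad\text{if $f$ is nonconstant and attains its maximum at $n$.}
\end{equation}

\begin{lemma}[cf.~\cite{Pretzel,MSW}]\label{lem:rep}
Each class has exactly one $n$-acyclic member $\mcC$, and every other member
$\mcC'$ satisfies $D(\mcC')\prec D(\mcC)$.
\end{lemma}
\begin{proof}
Reversing the edges at a sink $U\not\ni n$ adds $\sum_{i\in U}\Lambda_i\succ0$ to
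the divisor. So a member with $\prec$-largest divisor is $n$-acyclic.

Now let $\mcC$ be any $n$-acyclic member, and let $\mcC'\ne\mcC$ and $f$ satisfy
\eqref{eq:equiv}. Every vertex has a path to $n$ in which each step $(i,j)$ is an
arc of $\mcC$ or stays in a block. For such a step $\mcC_{ji}=0$, so
$f_j-f_i=\mcC'_{ji}\ge0$. Thus the nonconstant vector $f$ attains its maximum at
$n$, and $D(\mcC')\prec D(\mcC)$ by \eqref{eq:div} and \eqref{eq:order}. This
also proves uniqueness.
\end{proof}

\section{Minimal free resolution of $I_G$}\label{sec:I}

For a class $\mfc$ of acyclic $(k+1)$-partitions, define the \emph{class sum}
\[
s_\mfc=\sum_{\mcC\in\mfc}\mcC\ \in E_k.
\]
Since the classes are disjoint, these sums are a basis of a free submodule
$F_{1,k}\subseteq E_k$. If $e$ is a contractible edge of some $\mcC\in\mfc$, we
call it a contractible edge of $\mfc$, and we set $\mfc/e=[\mcC/e]$ and
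$\sign_\mfc(e)=\sign_\mcC(e)$.

\begin{lemma}\label{lem:sums}
The class $\mfc/e$ does not depend on the choice of $\mcC$, and
\begin{equation}\label{eq:delta1}
\delta(s_\mfc)=\sum_{e\text{ contractible in }\mfc}
\sign_\mfc(e)\,m(e)\cdot s_{\mfc/e}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $e=(A,B)$. Contracting $e$ is a bijection from the acyclic partitions having
$e$ as a contractible edge to those having $A\cup B$ as a block; its inverse
splits that block. It subtracts the same array from every $(\mcC_{ij})$, so the
left side of \eqref{eq:equiv} is unchanged, and $\mcC\sim\mcC'$ if and only if
$\mcC/e\sim\mcC'/e$. Hence the members of $\mfc$ having $e$ as a contractible
edge map bijectively onto one whole class. Now sum \eqref{eq:delta} over
$\mcC\in\mfc$.
\end{proof}

So the modules $F_{1,k}$ form a subcomplex $\mcF_1(G)$ of $\mcE(G)$. By
\eqref{eq:delta1} and Remark~\ref{rem:same}, it is the complex of that name in
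\cite{MSW}. By \eqref{eq:div} it is graded by $\bbZ^n/\Lambda\bbZ^n$, and hence
by total degree. A class of $2$-partitions consists of the two orientations of an
edge $\{A,B\}$, which have opposite signs. For such a class,
\begin{equation}\label{eq:binomial}
\delta(s_\mfc)=\pm(\bfx^{A\to B}-\bfx^{B\to A})\in I_G.
\end{equation}

\begin{example}\label{ex:kite}
Take the kite graph of \cite{MSW}, with edges $12,13,14,24,34$. We denote an
acyclic partition by listing its blocks so that all edges point to the right, and
in $\omega_\Pi$ we order blocks by their largest elements. The class of $1|2|34$
has three members:
\begin{align*}
\delta(1|2|34)&=x_1\,(12|34)-x_2\,(1|234),\\
\delta(34|1|2)&=x_1\,(34|12)-x_3x_4\,(134|2),\\
\delta(2|34|1)&=-x_2\,(234|1)-x_3x_4\,(2|134).
\end{align*}
These add up to $x_1s_{[12|34]}-x_2s_{[1|234]}-x_3x_4s_{[2|134]}$, which is the
syzygy
\[
x_1(x_1^2x_2-x_3x_4^2)-x_2(x_1^3-x_2x_3x_4)-x_3x_4(x_2^2-x_1x_4)=0.
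\]
\end{example}

\begin{theorem}\label{thm:I}
The complex $\mcF_1(G)$ minimally resolves $R/I_G$.
\end{theorem}

The proof is in Section~\ref{sec:F1}.

\section{Minimal free resolution of $M_G$}\label{sec:M}

Let $F_{0,k}\subseteq E_k$ be spanned by the $n$-acyclic $(k+1)$-partitions. If
every block has a directed path to the root block, this remains true after a
contraction. So these modules form an $\bbN^n$-graded subcomplex $\mcF_0(G)$ of
$\mcE(G)$, which is again the complex of that name in \cite{MSW}.

\begin{theorem}\label{thm:M}
The complex $\mcF_0(G)$ minimally resolves $R/M_G$.
\end{theorem}

Every $m(e)$ lies in $\langle x_1,\ldots,x_n\rangle$, so minimality is automatic
in both theorems. It remains to compute the homology of the two complexes.

\begin{remark}
In \cite{MSW} the signs for $\mcF_1(G)$ may be any that depend only on the class
and the edge, satisfy \eqref{eq:sign}, and change when an edge is reversed. For
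$\mcF_0(G)$ only \eqref{eq:sign} is required. Our proofs use no other properties,
so they cover all these choices.
\end{remark}

\section{Exactness of $\mcF_0(G)$}\label{sec:F0}

\subsection{Reduction to a Single Degree}

Fix $b\in\bbN^n$ and let $\mcV$ be the degree $b$ part of $\mcF_0(G)$. Call
$\mcC$ \emph{admissible} if it is $n$-acyclic and $D(\mcC)\le b$ coordinatewise.
The elements $\bfx^{b-D(\mcC)}\mcC$ with $\mcC$ admissible form a $\bbK$-basis of
$\mcV$. We drop the monomial from the notation, so that
$\delta(\mcC)=\sum_e\pm\,\mcC/e$.

Call $S\subseteq[n-1]$ \emph{legal} if $\bfx^{S\to\overline S}$ divides $\bfx^b$,
that is, if $\sum_{j\notin S}a_{ij}\le b_i$ for all $i\in S$. The empty set is
legal, and so is a union of legal sets. For the rest of this section, $S$ is the
largest legal set and $T=\overline S$. Thus $\bfx^b\in M_G$ exactly when
$S\neq\emptyset$.

\begin{lemma}\label{lem:burnt}
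The set $T$ is connected and lies in the root block of every admissible
partition.
\end{lemma}
\begin{proof}
A component of $T$ not containing $n$ could be added to $S$ to give a larger
legal set. If $B$ is the root block of an admissible $\mcC$, then $B$ is a sink,
so $\bfx^{\overline B\to B}$ divides $\bfx^{D(\mcC)}$. Hence $\overline B$ is
legal and $\overline B\subseteq S$.
\end{proof}

\subsection{Decomposition into Boolean Lattices}

Let $\mcA$ be an admissible partition whose root block is exactly $T$, and let
$L(\mcA)$ be the set of its blocks that have $T$ as their one and only
out-neighbor. No two of these blocks are adjacent. For $J\subseteq L(\mcA)$, form
$\mcA_J$ by merging $T$ with all blocks in $J$. The merged block is connected and
has no outgoing edge, so $\mcA_J$ is an $n$-acyclic partition. It is admissible
because $D(\mcA_J)\le D(\mcA)$.

\begin{lemma}\label{lem:boolean}
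Every admissible partition equals $\mcA_J$ for exactly one such pair $(\mcA,J)$.
\end{lemma}
\begin{proof}
Let $\mcC$ be admissible with root block $B\supseteq T$. There is only one
candidate: $J$ must be the set of components of $B\setminus T$, and $\mcA$ must
be obtained by splitting $B$ into $T$ and these components, with the new edges
pointing to $T$. Each component is adjacent to $T$, since $B$ is connected. So
$\mcA$ is $n$-acyclic and each component has $T$ as its only out-neighbor. For
$i\in B\setminus T$ we have $D(\mcA)_i=\sum_{j\in T}a_{ij}\le b_i$, because $S$ is
legal. For all other $i$ we have $D(\mcA)_i=D(\mcC)_i$. Hence $\mcA$ is
admissible and $\mcC=\mcA_J$.
\end{proof}

\begin{proposition}\label{prop:exact}
If $S\ne\emptyset$, then $\mcV$ is exact in every homological degree, including
zero.
\end{proposition}
\begin{proof}
Define the \emph{level} of an admissible partition to be the number of its arcs
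with both ends in $S$. Write $\delta=\delta'+\delta''$, where $\delta'$ preserves
the level and $\delta''$ lowers it. Then $\delta^2=0$ gives $(\delta')^2=0$.

We compute $\delta'(\mcA_J)$. All blocks of $\mcA_J$ other than the root block lie
in $S$. So contracting an edge $(U,B)$ preserves the level exactly when $B$ is
the root block and $U$ is adjacent to no member of $J$. An edge from $U$ to the
root block is contractible exactly when $U$ has no other out-neighbor, since every
block has a path to the root block. Together these conditions say that
$U\in L(\mcA)\setminus J$. Therefore
\[
\delta'(\mcA_J)=\sum_{U\in L(\mcA)\setminus J}\pm\,\mcA_{J\cup\{U\}},
\]
and by Lemma~\ref{lem:boolean} the complex $(\mcV,\delta')$ is a direct sum with
one summand for each $\mcA$.

Each summand is exact. Indeed, since $S\ne\emptyset$, deleting $T$ from $\mcA$
leaves a nonempty acyclic digraph. Fix a sink $W$ of it; then $W\in L(\mcA)$. For
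$W\notin J$, the only term of $\delta'(\mcA_J)$ whose index contains $W$ is
$\pm\mcA_{J\cup\{W\}}$. So by subtracting boundaries we can turn any cycle into a
combination of the $\mcA_J$ with $W\notin J$. For the same reason, such a
combination is a cycle only if it is zero.

Finally, let $z\neq0$ satisfy $\delta z=0$, and let $z'$ be its part of highest
level $h$. Then $\delta'z'=0$, so $z'=\delta'y$ for some $y$ of level $h$. The
cycle $z-\delta y$ involves only levels below $h$. By induction on $h$, the cycle
$z$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
If $\bfx^b\in M_G$, then $\mcV$ is exact by Proposition~\ref{prop:exact}.
Otherwise $T=[n]$, and by Lemma~\ref{lem:burnt} only the one-block partition is
admissible, so $\mcV$ is $\bbK\bfx^b$ in homological degree zero. Hence
$\mcF_0(G)$ has no homology in positive homological degrees, and
$\delta(F_{0,1})=M_G$.
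\end{proof}

\begin{example}
For the kite graph and $b=(3,1,1,0)$ we have $T=\{4\}$. The ten admissible
partitions fall into four Boolean lattices:
\[
\begin{array}{c|c|c|l}
\mcA&\text{level}&\text{blocks in }L(\mcA)&\mcA_J\text{ for }J\neq\emptyset\\ \hline
1|2|3|4&2&2,\ 3&1|3|24,\quad 1|2|34,\quad 1|234\\
12|3|4&1&3&12|34\\
13|2|4&1&2&13|24\\
123|4&0&123&1234
\end{array}
\]
\end{example}

\section{Exactness of $\mcF_1(G)$: Leading Terms}\label{sec:F1}

For nonzero $z\in E_k$, let $\ini(z)$ be its nonzero $\bbN^n$-homogeneous
component of $\prec$-largest degree. By Lemma~\ref{lem:rep}, the rule
$\mcC\mapsto s_{[\mcC]}$ defines an isomorphism of $R$-modules
$\sigma:F_{0,k}\to F_{1,k}$, and for $y$ homogeneous of degree $b$,
\begin{equation}\label{eq:lift}
\sigma(y)=y+(\text{terms of degree}\prec b).
\end{equation}
In particular, $\ini(z)\in F_{0,k}$ for every nonzero $z\in F_{1,k}$. The
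corresponding statement for the ideals goes back to \cite{CRS}. We prove it by
the argument used for the uniqueness of reduced divisors in \cite{BN}.

\begin{lemma}\label{lem:initial}
If $z\in I_G$ is nonzero, then $\ini(z)\in M_G$.
\end{lemma}
\begin{proof}
The binomials defining $I_G$ span it over $\bbK$, so the coefficients of $z$ sum
to zero over each coset of $\Lambda\bbZ^n$. Hence, if $\ini(z)$ has degree $b$,
then $z$ has another term, of degree $b-\Lambda f\prec b$ for some $f\in\bbZ^n$.
As $\Lambda f\succ0$, the set $U$ on which $f$ is largest does not contain $n$, by
\eqref{eq:order}. Since $b-\Lambda f\in\bbN^n$, each $i\in U$ satisfies
$b_i\ge(\Lambda f)_i\ge\sum_{j\notin U}a_{ij}$. So $\bfx^{U\to\overline U}$
divides $\bfx^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Put $Z_0=I_G$, and for $k\ge1$ let $Z_k$ be the kernel of $\delta$ on $F_{1,k}$.
We have $\delta(F_{1,k+1})\subseteq Z_k$ by \eqref{eq:binomial} and
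Lemmas~\ref{lem:complex} and~\ref{lem:sums}, and we must prove equality.

Let $z\in Z_k$ be nonzero, and let $b$ be the degree of $\ini(z)$. If $k=0$, then
$\ini(z)\in M_G$ by Lemma~\ref{lem:initial}. If $k\ge1$, then $\ini(z)$ is a
cycle of $\mcF_0(G)$, because $\delta$ preserves degrees in $\mcE(G)$. In either
case Theorem~\ref{thm:M} gives $y\in F_{0,k+1}$ of degree $b$ with
$\delta y=\ini(z)$. By \eqref{eq:lift}, the element $z-\delta\sigma(y)$ of $Z_k$
involves only degrees $\prec b$. Since $\prec$ well-orders $\bbN^n$, induction on
$b$ gives $z\in\delta(F_{1,k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
By Theorems~\ref{thm:M} and~\ref{thm:I}, the two Betti numbers are the ranks of
the isomorphic modules $F_{0,k}$ and $F_{1,k}$. This rank is the number of
$n$-acyclic $(k+1)$-partitions, namely $\sum_{\Pi\in\mcP_{k+1}}\alpha(\Pi)$.
\end{proof}

\section{Conclusion}

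The equality of the Betti numbers of $M_G$ and $I_G$ has a simple explanation
inside $\mcE(G)$: the basis of one resolution consists of the leading terms of
the basis of the other. Since $\sigma$ respects the grading by
$\bbZ^n/\Lambda\bbZ^n$, the Betti numbers also agree in that grading. We have not
needed the cell complexes that support these resolutions, for which we refer to
\cite{MSW,DS,MS2}.

The authors of \cite{MSW} ask about directed graphs. Our proof of
Theorem~\ref{thm:M} uses the symmetry of adjacency but never that of the weights,
so it applies unchanged whenever $a_{ij}$ and $a_{ji}$ are either both zero or
both positive. If some edge runs in one direction only, a monomial $m(e)$ may
equal $1$, and a further idea is needed to obtain a minimal resolution.

\end{document}
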